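\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the tree model for unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapuy, F\'eray and Fusy proved that $2^{n+1}$ copies of the set of unicellular
maps of genus $g$ with $n$ edges can be matched with the C-decorated trees of
the same genus and size, in a way that preserves underlying graphs. We give a
short, self-contained proof. We fix a graph and count, on each side, the
objects from which it can be obtained by merging vertices. Both counts come
from one lemma, proved by removing a leaf, and they agree. The proof uses no
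trisections, no slicing of vertices and no decomposition of permutations. The
Burman--Zvonkine formula for the one-face embeddings of a graph follows in a
few lines.
\end{abstract}
\maketitle

\section{Introduction}

A unicellular map is what one obtains by gluing the sides of a polygon in pairs
so as to form an oriented surface. Chapuy, F\'eray and Fusy
\cite[Theorem~5]{CFF} showed that, as far as its underlying graph is concerned,
such a map can be replaced by a \emph{C-decorated tree}: a plane tree whose
vertices are grouped into signed cycles of odd length. Their theorem accounts
for the classical counting formulas of Walsh and Lehman, Harer and Zagier, and
Goupil and Schaeffer \cite[Section~3]{CFF}. It has also become a tool for
studying random maps of high genus \cite{Ray}.

Two combinatorial approaches to unicellular maps have developed side by side.
The first one follows the genus. Chapuy \cite{Ch} showed that a map of genus
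$g$ has $2g$ special corners, the trisections, and that repeated slicing at a
trisection gives a bijection with maps of lower genus carrying marked vertices.
Chen and Reidys \cite{CR} later reworked these operations in terms of plane
permutations. The proof in \cite{CFF} takes Chapuy's bijection as an input,
builds a parallel decomposition of C-decorated trees, and concludes by induction
on the genus and Hall's marriage theorem. We have not found a proof in the
literature that avoids this route.

The second approach colors the vertices. Lass \cite{La} saw that a colored
unicellular map is an Eulerian tour of the graph obtained by merging each color
class, so that the BEST theorem applies. Bernardi \cite{Be} turned this into a
bijection with maps carrying a spanning tree. In \cite[Section~3.4]{CFF}, the
formulas for colored maps are deduced from the tree model.

The purpose of this note is to show that the deduction can be reversed, and
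that this gives a much shorter proof of the theorem. If one remembers the whole
merged graph, with its half-edges labelled, then the colored counts determine
the uncolored ones by triangularity. So it is enough to compare colored maps
with colored C-decorated trees. Both are trees assembled from colored pieces, a
tour being a tree that does not branch, and a single lemma counts them. The
complete proof is in Section~\ref{sec:main}. It assumes only the encoding of
maps by permutations and the exponential formula.

Several ingredients are known, and we reprove them because the proofs take a
few lines. Lemma~\ref{lem:kit} is a form of the enumeration of multitype trees
by degrees; see Bernardi and Morales \cite[Theorem~1]{BM}, and the earlier work
\cite{Kn,BCLL}. We prove it by the leaf removal that is classical for Cayley's
formula. Proposition~\ref{prop:maps} is the count of Lass and Bernardi
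\cite[Section~3]{Be}, and Lemma~\ref{lem:cperm} appears in \cite{CFF}. What we
add is Proposition~\ref{prop:trees}, which shows that C-decorated trees have
the same count, and the observation that the theorem follows from it.

Closely related is a formula of Burman and Zvonkine \cite{BZ} for the number of
one-face embeddings of a fixed graph, which they obtained from representations
of the symmetric group. We do not use it, and we recover it in
Section~\ref{sec:count}.

\section{The main bijection}\label{sec:main}

\subsection{Maps, decorated trees and their graphs}

Graphs may have loops and multiple edges. A \emph{map} is a connected graph
with a cyclic order on the half-edges at each vertex. All maps are rooted at a
corner, in which we draw an extra dangling half-edge, the \emph{leg}. A map is
\emph{unicellular} if it has one face. With $n$ edges, it then has $n+1-2g$
vertices, where $g$ is its genus. \emph{Plane trees} are the case $g=0$.

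Following \cite{CFF}, a \emph{C-permutation} is a permutation whose cycles have
odd length and each carry a sign $+$ or $-$. A \emph{C-decorated tree} is a
plane tree together with a C-permutation of its vertices. Its \emph{underlying
graph} is the vertex-rooted graph obtained by merging the vertices of each
cycle. With $n$ edges and $n+1-2g$ cycles, it is said to have genus $g$. We
write $\cE_g(n)$ for the set of unicellular maps of genus $g$ with $n$ edges,
and $\cT_g(n)$ for the corresponding set of C-decorated trees. We want to match
$\cT_g(n)$ with $2^{n+1}$ copies of $\cE_g(n)$, preserving underlying graphs.

Fix $n\geq0$, and let
\[
H=\{0,1,\dots,2n\},\qquad \alpha=(0)(1\ 2)(3\ 4)\cdots(2n-1\ \,2n).
\]
To \emph{label} a map or a C-decorated tree with $n$ edges is to name its
half-edges by the elements of $H$, so that the leg is $0$ and the edges are the
$2$-cycles of $\alpha$. Since a rooted map has no nontrivial automorphism, each
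object gives exactly $2^nn!$ labelled objects. As usual, a labelled unicellular
map is the same thing as a permutation $\sigma$ of $H$ such that $\sigma\alpha$
has a single cycle; its vertices are the cycles of $\sigma$.

We regard a set partition $P$ of $H$ as a graph. Its vertices are the blocks,
its edges are the $2$-cycles of $\alpha$, and its root is the block containing
$0$. We write $[h]$ for the block containing $h$, and $Q\leq P$ if every block
of $Q$ lies in a block of $P$. The underlying graph of a labelled object is
such a partition. Let
\begin{itemize}
\item $e(P)$ be the number of labelled unicellular maps with underlying graph $P$;
\item $t(P)$ be the number of labelled C-decorated trees with underlying graph $P$;
\item $s(P)$ be the number of spanning trees of $P$.
\end{itemize}
We shall prove that $t(P)=2^{n+1}e(P)$ by summing each side over $Q\leq P$.

\subsection{Assembling a tree from colored pieces}

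Let $V$ be a finite set of colors. A \emph{kit} consists of finitely many
distinguishable \emph{pieces}, each carrying a finite, possibly empty, set of
\emph{sockets}. One piece, the \emph{base}, has a special color $*\notin V$.
All other pieces, and all sockets, have colors in $V$. For each $v\in V$, we
require the same number $k_v\geq1$ of pieces and of sockets of color $v$.

An \emph{assembly} puts the pieces other than the base bijectively into the
sockets, respecting colors. Each of these pieces becomes a \emph{child} of the
piece carrying its socket. The assembly is \emph{connected} if they all descend
from the base.

The \emph{color digraph} $D$ of the kit has vertex set $V\cup\{*\}$ and one arc
for each socket, going from the color of the socket to the color of the piece
that carries it. Let $a(D)$ be the number of \emph{arborescences} of $D$, that
is, of spanning trees directed towards $*$.

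\begin{lem}\label{lem:kit}
A kit has $a(D)\prod_{v\in V}(k_v-1)!$ connected assemblies.
\end{lem}

\begin{proof}
We use induction on the number $m=\sum_v k_v$ of sockets. If $m=0$, both
numbers are $1$. If $m>0$ and the base carries no socket, both are $0$.
Otherwise the $m$ other pieces carry fewer than $m$ sockets in total, so one of
them, $x$, carries none. Let $v$ be its color. The connected assemblies that
put $x$ in a given socket $z$ of color $v$ correspond to the connected
assemblies of the kit with $x$ and $z$ removed.

If $k_v\geq2$, the smaller kit has color digraph $D-z$. Each arborescence of
$D$ avoids all but one of the $k_v$ arcs leaving $v$, so
$\sum_z a(D-z)=(k_v-1)\,a(D)$. Multiplying by
$(k_v-2)!\prod_{u\neq v}(k_u-1)!$ gives the formula.

If $k_v=1$, then $z$ is the only arc leaving $v$, and no arc enters $v$. The
smaller kit has no color $v$, its color digraph is $D-v$, and $a(D-v)=a(D)$.
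\end{proof}

We shall use two kits of the same form. The colors are the blocks of a
partition $P$, and the sockets are the elements of a set $U\subseteq H$
containing $0$, with the following rule:
\begin{equation}\label{eq:form}
\begin{minipage}{0.82\linewidth}
socket $h$ has color $[h]$; it is carried by the base if $h=0$, and by a piece
of color $[\alpha(h)]$ otherwise.
\end{minipage}
\end{equation}
The color digraph then has an arc $[0]\to *$, and an arc $[h]\to[\alpha(h)]$
for each $h\in U\setminus\{0\}$. Its arborescences are therefore the spanning
trees of $P$ in which, at every non-root vertex, the half-edge leading towards
the root belongs to $U$. We denote their number by $s_U(P)$. In particular
$s_H(P)=s(P)$.

\subsection{Counting colored unicellular maps}

\begin{prop}[Lass \cite{La}, Bernardi \cite{Be}]\label{prop:maps}
For every partition $P$ of $H$,
\[
\sum_{Q\leq P}e(Q)=s(P)\prod_{v\in P}(|v|-1)!.
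\]
\end{prop}

\begin{proof}
The left-hand side counts the permutations $\sigma$ that stabilize each block
of $P$ and for which $\sigma\alpha$ has a single cycle. Take the kit of the
form \eqref{eq:form} with $U=H$ that has, besides the base, one piece $h$ of
color $[h]$ for each $h\in H$, socket $h\neq0$ being carried by piece
$\alpha(h)$. Here $k_v=|v|$.

A permutation $\sigma$ stabilizing the blocks is the same as an assembly: put
piece $\sigma(h)$ in socket $h$. The only child of the base is then
$\sigma\alpha(0)$, the only child of a piece $h\neq0$ is $\sigma\alpha(h)$, and
piece $0$ has no child. So the descendants of the base form the cycle of
$\sigma\alpha$ through $0$, and the assembly is connected exactly when
$\sigma\alpha$ has a single cycle. Apply Lemma~\ref{lem:kit}.
\end{proof}

\subsection{Counting colored C-decorated trees}

We need only one fact about C-permutations.

\begin{lem}\label{lem:cperm}
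A set with $k\geq1$ elements has $2\cdot k!$ C-permutations.
\end{lem}

\begin{proof}
Their exponential generating function is
\[
\exp\Big(2\sum_{j\text{ odd}}\frac{y^j}{j}\Big)=\frac{1+y}{1-y}
=1+2\sum_{k\geq1}y^k.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:trees}
For every partition $P$ of $H$,
\[
\sum_{Q\leq P}t(Q)=2^{n+1}\,s(P)\prod_{v\in P}(|v|-1)!.
\]
\end{prop}

\begin{proof}
The left-hand side counts labelled plane trees in which each vertex (seen as a
set of half-edges) lies in a block of $P$, together with a C-permutation of the
vertices in each block. By Lemma~\ref{lem:cperm}, we may replace each of these
C-permutations by a linear order, at the cost of a factor $2^{|P|}$. Call the
resulting objects \emph{ordered trees}.

Each vertex of a plane tree has one \emph{upward} half-edge: the one leading to
its parent, or the leg in the case of the root. The set $U$ of upward
half-edges consists of $0$ and one half of each edge. Call any such subset of
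$H$ an \emph{orientation}. We claim that, for each orientation $U$,
\begin{equation}\label{eq:ordered}
\#\{\text{ordered trees with upward set }U\}=s_U(P)\prod_{v\in P}(|v|-1)!.
\end{equation}

Let $k_v=|U\cap v|$, which is the number of tree vertices that block $v$ must
contain. If some $k_v$ is $0$, both sides of \eqref{eq:ordered} vanish, so
assume all $k_v\geq1$. Read around its cyclic order, a vertex is an upward
half-edge followed by a possibly empty list of half-edges outside $U$. We
choose the lists first and the upward half-edges second.

In block $v$, we must arrange $v\setminus U$ into a sequence of $k_v$ lists.
This amounts to writing $|v|-k_v$ half-edges and $k_v-1$ identical separators
in a row, which can be done in $(|v|-1)!/(k_v-1)!$ ways.

Now take these lists, distinguished by their positions in the sequence, as the
pieces of color $v$. Take $U$ as the set of sockets, as in \eqref{eq:form},
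socket $h\neq0$ being carried by the list that contains $\alpha(h)$. Giving
each list an upward half-edge from its own block is the same as choosing an
assembly. The result is a tree with upward set $U$ exactly when the assembly is
connected. By Lemma~\ref{lem:kit} there are $s_U(P)\prod_v(k_v-1)!$ such
choices, which proves \eqref{eq:ordered}.

It remains to sum over $U$. A spanning tree of $P$ is counted by $s_U(P)$ when
$U$ contains a prescribed half of each of its $|P|-1$ edges, and the other
$n+1-|P|$ edges are free. Hence $\sum_U s_U(P)=2^{n+1-|P|}s(P)$. Restoring the
factor $2^{|P|}$ gives the result.
\end{proof}

\subsection{The main result}

\begin{theo}[Chapuy, F\'eray and Fusy \cite{CFF}]\label{theo:main}
For all $n,g\geq0$, there is a bijection between $2^{n+1}$ disjoint copies of
$\cE_g(n)$ and $\cT_g(n)$. Under this bijection, the vertices of a map
correspond to the cycles of its C-decorated tree, through an isomorphism of the
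vertex-rooted underlying graphs.
\end{theo}

\begin{proof}
By Propositions~\ref{prop:maps} and~\ref{prop:trees}, we have
$\sum_{Q\leq P}\big(t(Q)-2^{n+1}e(Q)\big)=0$ for every $P$. A finest partition
with $t(P)\neq2^{n+1}e(P)$ would contribute the only nonzero term of its own
sum. Therefore
\begin{equation}\label{eq:main}
t(P)=2^{n+1}e(P)\qquad\text{for every }P.
\end{equation}

Let $G$ be a vertex-rooted graph with $n$ edges and $n+1-2g$ vertices. Sum
\eqref{eq:main} over the partitions $P$ isomorphic to $G$, and divide by
$2^nn!$ to forget the labels. We find that $G$ underlies $2^{n+1}$ times as
many elements of $\cT_g(n)$ as of $\cE_g(n)$. Match them accordingly, for each
isomorphism class $G$. Matched objects have isomorphic underlying graphs, whose
vertices are the vertices of the map on one side and the cycles of the
C-permutation on the other.
\end{proof}

\begin{remark}
The last step involves arbitrary choices, as does the use of Hall's theorem in
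\cite{CFF}, and neither proof gives a polynomial-time bijection. The slicing
approach also yields a fast randomized correspondence
\cite[Section~2.5]{CFF}. That is a separate statement, which our argument does
not recover.
\end{remark}

\section{Counting the one-face embeddings of a graph}\label{sec:count}

Since Theorem~\ref{theo:main} is the full statement of \cite{CFF}, the formulas
deduced from it there follow as before. The count \eqref{eq:ordered} gives one
more. Let $G$ be a connected graph with $n$ edges and $n+1-2g$ vertices. A
\emph{decoration} of $G$ is a spanning tree together with one chosen half of
each of the $2g$ remaining edges, such that the number $j_v$ of chosen
half-edges at each vertex $v$ is even.

\begin{prop}[{Burman and Zvonkine \cite[Theorem~2]{BZ}}]
If the cyclic orders at the vertices of $G$ are chosen uniformly and
independently, the resulting map is unicellular with probability
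\[
2^{-2g}\sum_{\text{decorations}}\ \prod_v\frac1{j_v+1}.
\]
\end{prop}

\begin{proof}
Add a leg to $G$ and label it, to get a partition $P$. The leg does not affect
the number of faces, so the probability is $e(P)/\prod_v(|v|-1)!$. In a
C-decorated tree with underlying graph exactly $P$, the $k_v$ vertices in block
$v$ form one signed cycle. Thus $k_v$ is odd, and there are $2(k_v-1)!$ such
cycles, against $k_v!$ linear orders. By \eqref{eq:main} and
\eqref{eq:ordered}, the probability equals
\[
2^{|P|-n-1}\sum_U\frac{s_U(P)}{\prod_v k_v},
\]
where $U$ runs over the orientations for which every $k_v=|U\cap v|$ is odd.
Such an orientation, together with a spanning tree counted by $s_U(P)$, is the
same as a decoration with $j_v=k_v-1$. Finally $|P|-n-1=-2g$.
\end{proof}

\end{document}
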